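# A short proof of global multiplicity for the singular critical fractional Choquard problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomoni, Goel and Sreenadh proved a global multiplicity theorem for the fractional Laplacian with a singular term $u^{-q}$, $q>0$, and a critical Choquard term. Their proof uses nonsmooth critical point theory and assumes $\mu\le 4s$. We give a short proof based on a $C^1$ functional and the classical mountain pass theorem. It covers the whole range $0<\mu<N$.

## 1. The result

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, and let $0<s<1$, $N>2s$, $q>0$ and $0<\mu<N$. Put
$$2^*=\frac{2N}{N-2s},\qquad p=\frac{2N-\mu}{N-2s},\qquad\text{so that}\quad 1<\frac{2^*}{2}<p<2^*.$$
Functions on $\Omega$, including constants, are extended by zero. With $K(x)=|x|^{-\mu}$ and $f(u)=(K*u_+^p)\,u_+^{p-1}$, the problem is
$$(-\Delta)^su=u^{-q}+\lambda f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{$P_\lambda$}$$

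Let $X=\{v\in H^s(\mathbb R^N):v=0\text{ outside }\Omega\}$, the space called $X_0$ in [GGS], with
$$\langle u,v\rangle=\iint_{\mathbb R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad \|v\|^2=\langle v,v\rangle .$$
We write $L=(-\Delta)^s$, normalized to be the operator of this form. As in [GGS], a *weak solution* is a function $u\in H^s_{\rm loc}(\Omega)\cap L^{2^*}(\Omega)$ such that:

- $u$ has a positive lower bound on each compact subset of $\Omega$;
- $\langle u,\varphi\rangle=\int_\Omega(u^{-q}+\lambda f(u))\varphi$ for all $\varphi\in C_c^\infty(\Omega)$;
- $(u-\varepsilon)_+\in X$ for all $\varepsilon>0$.

Let $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$, and let $\phi_1\asymp d^s$ be the first eigenfunction of $L$, with maximum $1$. Set
$$\phi_q=\begin{cases}\phi_1,&q<1,\\ \phi_1\log^{1/2}(2/\phi_1),&q=1,\\ \phi_1^{2/(q+1)},&q>1.\end{cases}$$
The class $C^+_{\phi_q}(\Omega)$ consists of the $u\in C(\overline\Omega)$ with $u\asymp\phi_q$. Let $\alpha=s$ if $q<1$, let $\alpha\in(0,s)$ be arbitrary if $q=1$, and let $\alpha=2s/(q+1)$ if $q>1$.

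**Theorem.** *There is $\Lambda\in(0,\infty)$ with the following properties.*

1. *For $0<\lambda<\Lambda$, $(P_\lambda)$ has at least two weak solutions.*
2. *For $\lambda=\Lambda$, it has at least one.*
3. *For $\lambda>\Lambda$, it has none.*
4. *For $\lambda>0$, every weak solution $u$ lies in $C^+_{\phi_q}(\Omega)\cap L^\infty(\Omega)\cap C^\alpha(\mathbb R^N)$. For $\gamma\ge1$, $u^\gamma\in X$ if and only if $4s\gamma>(2s-1)(q+1)$. In particular, $u\in X$ if and only if $q(2s-1)<2s+1$.*

### Previous results

Global multiplicity theorems of this type go back to Ambrosetti, Brezis and Cerami [ABC]. For the Laplacian with a singular term and a critical power, they are due to Haitao [H] for $q<1$, and to Hirano, Saccon and Shioji [HSS] for all $q>0$. The nonsmooth method of [HSS] was extended to $(-\Delta)^s$ in [GMS].

For $(P_\lambda)$, the theorem is due to Giacomoni, Goel and Sreenadh [GGS] under the hypothesis $\mu\le\min\{4s,N\}$. The endpoints $\mu=N$ and $N=2s$ are necessarily excluded, since the convolution diverges or $p$ is undefined. For $q>1$ the Hölder exponent is printed in the arXiv version of [GGS] as $1/(q+1)$; the boundary behaviour shows that $2s/(q+1)$ is the sharp value.

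I know of no other proof. Later work on related Choquard problems [AnGS, MGG] also uses nonsmooth critical point theory.

### What is new

The main contribution is the proof, which rests on four simplifications.

- **The translated energy is $C^1$ for every $q>0$**, by Hardy's inequality (Section 2). Subdifferentials and the nonsmooth linking theorem are not needed.
- **Kato's inequality identifies weak solutions with critical points** (Section 3). This replaces the comparison principle that [GGS] proves through an obstacle problem.
- **One inequality gives both the first solution and a strict mountain pass geometry** (Lemma 4). There is no Perron method, no contradiction argument for local minimality, and no degenerate mountain pass case.
- **The energy estimate follows from convexity** (Lemma 6). It needs no quoted expansion of the Choquard term.

No step uses $p\ge2$, so the restriction $\mu\le4s$ disappears. No result of [GGS] is used.

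Several ingredients are borrowed. Translation by the purely singular solution comes from [CD, HSS], and Hardy's inequality is a standard tool for singular terms; see, for example, [AGS]. Comparing $v$ with its truncation at a supersolution goes back to [AT] and is used in [HSS, GGS]. Adding a concentrating bubble to a first solution follows [T, ABC].

## 2. Tools and the functional

We write $|\cdot|_r$ for the $L^r$ norm, $v_\pm=\max(\pm v,0)$, and $c,C$ for positive constants. Put
$$\mathcal B(h,k)=\int_{\mathbb R^N}(K*h)\,k,\qquad D(u)=\mathcal B(u_+^p,u_+^p)=\int f(u)u .$$
For $z\in L^1(\Omega)$, $Lz$ denotes the distribution $\varphi\mapsto\int zL\varphi$ on $\Omega$. If also $z\in H^s_{\rm loc}(\Omega)$, then $\int zL\varphi=\langle z,\varphi\rangle$.

We quote the following facts.

**(F1)** $X$ embeds continuously in $L^{2^*}$ and compactly in $L^2$, and $C_c^\infty(\Omega)$ is dense in $X$ (see [FSV] for density). By taking positive parts and mollifying, nonnegative test functions are dense in the nonnegative cone of $X$.

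**(F2)** [L, CT] We have $|\mathcal B(h,k)|\le C|h|_{2^*/p}|k|_{2^*/p}$ and $|w|_{2^*}\le C\|w\|$ on $\mathbb R^N$. The best constants are attained at $h=k=U^p$ and $w=U$, where
$$U(x)=\kappa(1+|x|^2)^{-a},\qquad a=\tfrac{N-2s}{2},\quad\kappa>0 .$$
The Euler–Lagrange equation of the first inequality is $K*U^p=cU^{2^*-p}$.

**(F3)** [RS, Lemma 2.7 and Corollary 2.5] The solution $e\in X$ of $Le=1$ satisfies $0\le e\le Cd^s$. For smooth $w$ and $0<\alpha<2s$,
$$\|w\|_{C^\alpha(B_{1/2})}\le C\Big(\big|(1+|x|)^{-N-2s}w\big|_1+\|w\|_{L^\infty(B_2)}+\|Lw\|_{L^\infty(B_2)}\Big).$$

**(F4)** [AGS, Theorem 1.2] There is $u_0\in C^+_{\phi_q}(\Omega)$ with $Lu_0=u_0^{-q}$. This result for $\lambda=0$ is also the starting point of [GGS].

**(F5)** [BN, Theorem 2.2] Let $J\in C^1(X)$ and let $\mathcal N\subset X$ be open. Suppose $v_0\in\mathcal N$, $v_1\notin\mathcal N$ and $\inf_{\partial\mathcal N}J>\max\{J(v_0),J(v_1)\}$. Let $b$ be the infimum, over paths from $v_0$ to $v_1$, of the maximum of $J$ on the path. Then $b\ge\inf_{\partial\mathcal N}J$, and there is a sequence along which $J\to b$ and $J'\to0$.

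The definition of the form gives, for $v\in X$ and $k\ge0$,
$$\langle v_+,v_-\rangle\le0,\qquad \|(v-k)_+\|^2\le\langle v,(v-k)_+\rangle. \tag{1}$$
Since $\Omega$ is smooth, $|B_{2d(x)}(x)\setminus\Omega|\ge c\,d(x)^N$. Keeping only the pairs $x\in\Omega$, $y\notin\Omega$ in $\|v\|^2$ therefore gives Hardy's inequality
$$\int_\Omega v^2d^{-2s}\le C\|v\|^2\qquad(v\in X). \tag{2}$$

**The Choquard term.** The map $f$ preserves order and is homogeneous of degree $2p-1$. It sends bounded functions on $\Omega$ to bounded functions. By (F2), it sends bounded sets of $L^{2^*}$ to bounded sets of the dual space, and $D\in C^1(L^{2^*})$ with $D'=2pf$. Moreover,
$$u_n\text{ bounded in }L^{2^*}(\Omega),\ \ u_n\to u\text{ a.e.}\quad\Longrightarrow\quad f(u_n)\rightharpoonup f(u)\text{ in }(L^{2^*})'. \tag{3}$$
Indeed, $(u_n)_+^p\to u_+^p$ in $L^1$ by Vitali's theorem. So the convolutions converge in $L^1(\Omega)$, and the bounded sequence $f(u_n)$ converges to $f(u)$ in measure. We will also use that $K(x-y)\ge c$ for $x,y\in\Omega$.

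**The singular term.** By (F4), for every $q>0$,
$$u_0^{-2}+u_0^{-q-1}\le Cd^{-2s}. \tag{4}$$
Suppressing the dependence on $x\in\Omega$, put
$$g(t)=u_0^{-q}-(u_0+t_+)^{-q},\qquad G(t)=\int_0^tg .$$
The function $g$ is nondecreasing, vanishes for $t\le0$ and is concave for $t\ge0$. Hence $G$ is convex and $G(t)\ge\frac12tg(t)\ge0$. By (4),
$$|g(t)-g(t')|\le Cd^{-2s}|t-t'| .$$
By (2), the functional $v\mapsto\int_\Omega G(v)$ is therefore differentiable on $X$, with Lipschitz derivative. Thus
$$J_\lambda(v)=\frac12\|v\|^2+\int_\Omega G(v)-\frac\lambda{2p}D(u_0+v)$$
belongs to $C^1(X)$, and
$$J_\lambda'(v)\varphi=\langle v,\varphi\rangle+\int_\Omega g(v)\varphi-\lambda\int_\Omega f(u_0+v)\varphi .$$

## 3. Weak solutions are critical points

The first lemma is Kato's inequality, derived from the pointwise inequality of [CC].

**Lemma 1.** *Let $z\in L^1(\Omega)$ and $Lz=h\in L^1_{\rm loc}(\Omega)$. Let $\beta$ be convex, Lipschitz and zero on $(-\infty,0]$, with left derivative $\beta'$. Then $L\beta(z)\le\beta'(z)h$. If $z$ is also bounded and tends to $0$ at $\partial\Omega$, then*
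$$\|\beta(z)\|^2\le\int_\Omega h_+\,\beta'(z)\beta(z). \tag{5}$$

*Proof.* Convolve $\beta$ with mollifiers supported in $(1/j,2/j)$. The resulting functions and their derivatives converge pointwise from below to $\beta$ and $\beta'$. By dominated convergence and Fatou's lemma, we may thus assume that $\beta$ is smooth and vanishes near $0$.

Let a subscript $\delta$ denote mollification in $x$. Since $\beta(t)-\beta(t')\le\beta'(t)(t-t')$, we have
$$L\beta(z_\delta)\le\beta'(z_\delta)Lz_\delta=\beta'(z_\delta)h_\delta\qquad\text{on }\{d>\delta\}.$$
Letting $\delta\to0$ proves the first claim.

Under the additional hypothesis, $\zeta=\beta(z)\in L^\infty$ and $H=\beta'(z)h_+\in L^1$ have compact support in $\Omega$. Hence, as $\delta\to0$,
$$\|\zeta_\delta\|^2=\int\zeta_\delta L\zeta_\delta\le\int\zeta_\delta H_\delta\to\int\zeta H .$$
Fatou's lemma gives (5). ∎

The next lemma is a De Giorgi iteration. Other boundedness results for Choquard equations are in [MS, GGS2].

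**Lemma 2.** *If $0\le v\in X$ and $Lv\le C_0f(1+v)$, then $v\le Cd^s$ for some $C$.*

*Proof.* Constants may depend on $v$. Put $w=1+v$ and $Y(k)=\int_{\{w>k\}}w^{2^*}$ for $k\ge1$. Split $K$ at radius $R=k^{-2/(N-2s)}$ and use Hölder's inequality on the outer part:
$$K*(w^p1_{\{w\le k\}})\le Ck^pR^{N-\mu}+C|w|_{2^*}^pR^{-\mu/2}\le Ck^{2^*-p}.$$
Test the hypothesis with $(w-k)_+\in X$. By (1) and (F2),
$$|(w-k)_+|_{2^*}^2\le C\,\mathcal B(w^p,w^p1_{\{w>k\}})\le Ck^{2^*-p}\int_{\{w>k\}}w^p+CY(k)^{2p/2^*}\le CY(k),$$
because $p<2^*<2p$ and $Y$ is bounded.

Let $M\ge1$, $k_n=M(2-2^{-n})$ and $Y_n=Y(k_n)$. On $\{w>k_{n+1}\}$ we have $w\le2^{n+2}(w-k_n)$. Therefore
$$Y_{n+1}\le C\,2^{2^*n}\,Y_n^{1+\nu},\qquad\nu=2^*/2-1>0,$$
with $C$ independent of $M$ and $n$. For large $M$, $Y_0$ is so small that induction gives $Y_n\le2^{-2^*n/\nu}Y_0\to0$. Thus $w\le2M$, and so $Lv\le C$. Testing $L(v-Ce)\le0$ with $(v-Ce)_+$ gives $v\le Ce$, and (F3) concludes. ∎

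**Proposition 3.** *Let $\lambda>0$. A function $u$ is a weak solution of $(P_\lambda)$ if and only if $v=u-u_0$ belongs to $X$ and $J_\lambda'(v)=0$. In that case $u_0\le u\le Cu_0$.*

*Proof.* Let $u$ be a weak solution, let $0<\varepsilon\le1$, and put $v_\varepsilon=(u-\varepsilon)_+\in X$. By Lemma 1,
$$Lv_\varepsilon\le\varepsilon^{-q}+\lambda f(u)\le C_\varepsilon f(1+v_\varepsilon).$$
Lemma 2 gives $u\le\varepsilon+C_\varepsilon d^s$. Hence $u$ and $f(u)$ are bounded, and $u$ tends to $0$ at $\partial\Omega$. Now apply (5) with $\beta(t)=t_+$ three times.

- For $z=u_0-u$, we have $Lz\le0$ on $\{z>0\}$. Hence $u\ge u_0$.
- For $z=u-u_0$, we have $Lz\le\lambda f(u)\le C$. Hence $v\in X$.
- For $z=u-Mu_0$ with $M$ large, we have $Lz\le(1-M)u_0^{-q}+C\le0$. Hence $u\le Mu_0$.

Subtracting the equations for $u$ and $u_0$ shows that $J'_\lambda(v)$ vanishes on $C_c^\infty(\Omega)$, and therefore on $X$.

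Conversely, let $J_\lambda'(v)=0$. Testing with $v_-$ and using (1) gives $v\ge0$. So $u=u_0+v\ge u_0$ satisfies $Lu=u^{-q}+\lambda f(u)$. Also $Lv\le\lambda f(u)\le Cf(1+v)$. By Lemma 2, $u$ is bounded and tends to $0$ at $\partial\Omega$. Then (5) with $\beta(t)=(t-\varepsilon)_+$ gives $(u-\varepsilon)_+\in X$. On any compact subset of $\Omega$ we have $u=\varepsilon+(u-\varepsilon)_+$ for small $\varepsilon$, so $u\in H^s_{\rm loc}(\Omega)$. ∎

**Proof of part 4 of the Theorem.** By Proposition 3, $u\asymp\phi_q$, and so $u\le Cd^\alpha$. Since $u$ and $f(u)$ are bounded, (4) gives
$$0\le Lu\le Cu^{-q}\le Cd^{-2s}u\le Cd^{\alpha-2s}.$$
For $x\in\Omega$ and $R=d(x)/4$, put $w(y)=R^{-\alpha}u(x+Ry)$. Then $0\le w\le C(1+|y|)^\alpha$, and $|Lw|\le C$ in $B_3$. Applying (F3) to mollifications of $w$ bounds the $C^\alpha$ seminorm of $u$ on $B_{d(x)/8}(x)$, uniformly in $x$. For pairs with $d(x),d(y)\le8|x-y|$, use $u\le Cd^\alpha$ instead. Thus $u\in C^\alpha(\mathbb R^N)$, and in particular $u\in C^+_{\phi_q}(\Omega)$.

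For $\gamma\ge1$, use (5) with $\beta(t)=t_+^\gamma$, continued affinely beyond $\sup u$. This gives
$$\|u^\gamma\|^2\le C\int_\Omega u^{2\gamma-1-q}.$$
If $q\le1$, the integral is finite and $4s\gamma>(2s-1)(q+1)$ holds automatically. If $q>1$, then
$$u^{2\gamma-1-q}\asymp u^{2\gamma}d^{-2s}\asymp d^{\frac{4s\gamma}{q+1}-2s},$$
which is integrable exactly when $4s\gamma>(2s-1)(q+1)$. So the condition is sufficient, and by (2) it is necessary. ∎

## 4. A supersolution is an energy barrier

**Lemma 4.** *Let $0<\lambda<\lambda'$. Let $0\le\psi\in X\cap L^\infty$ satisfy $J'_{\lambda'}(\psi)\varphi\ge0$ for all $0\le\varphi\in X$. Then there is $\rho>0$ such that*
$$J_\lambda(v)\ge J_\lambda(\min\{v,\psi\})+\tfrac14\|(v-\psi)_+\|^2\qquad\text{whenever }|(v-\psi)_+|_{2^*}\le\rho. \tag{6}$$
*Moreover, $J_\lambda$ attains its minimum over $\{v\in X:v\le\psi\}$ at a point $v_\lambda$ with $J'_\lambda(v_\lambda)=0$ and $J_\lambda(v_\lambda)\le0$.*

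*Proof.* Put $z=(v-\psi)_+$, $y=\min\{v,\psi\}=v-z$ and $w=u_0+\psi$. By (1), $\langle y,z\rangle\ge\langle\psi,z\rangle$. For $0\le t\le1$, monotonicity gives $g(y+tz)z\ge g(\psi)z$ and $f(u_0+y+tz)\le f(w+z)$. Integrate $J_\lambda'(y+tz)z$ over $t\in[0,1]$ and use $J'_{\lambda'}(\psi)z\ge0$:
$$J_\lambda(v)-J_\lambda(y)\ge\frac12\|z\|^2-\int_\Omega\big(\lambda f(w+z)-\lambda'f(w)\big)z. \tag{7}$$

Choose $\tau>1$ with $\lambda\tau^{2p-1}=\lambda'$, and let $A=\{z>(\tau-1)w\}$. We have $w+z\le\tau w$ off $A$, and $w+z\le Cz$ on $A$. Hence
$$(w+z)^r\le(\tau w)^r+Cz^r1_A\qquad\text{for }r=p\text{ and }r=p-1 .$$
Since $w$ is bounded and $\lambda f(\tau w)=\lambda'f(w)$, it follows that
$$\lambda f(w+z)-\lambda'f(w)\le Cz^{p-1}1_A+C(K*z^p)(1+z^{p-1}).$$
By (4) and (2), $|A|\le C\int_\Omega z^2u_0^{-2}\le C\|z\|^2$. So for $|z|_{2^*}\le1$, Hölder's inequality and (F2) bound the integral in (7) by
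$$C\Big(|z|_{2^*}^p|A|^{1-p/2^*}+|z|_{2^*}^{p+1}+|z|_{2^*}^{2p}\Big)\le C|z|_{2^*}^{\sigma}\|z\|^2,\qquad\sigma=p-\frac{2p}{2^*}\in(0,p-1).$$
This proves (6) for small $\rho$.

On the closed convex set $\{v\le\psi\}$ we have $(u_0+v)_+\le w$. There $D(u_0+v)$ is bounded and, by (F1) and dominated convergence, weakly sequentially continuous. The rest of $J_\lambda$ is convex, continuous and coercive. Hence a minimizer $v_\lambda$ exists, and $J_\lambda(v_\lambda)\le J_\lambda(0)\le0$. Since $(v-\psi)_+\le|v-v_\lambda|$, (6) shows that $v_\lambda$ is a local minimizer in $X$. ∎

## 5. Compactness and the energy estimate

Fix $\lambda>0$. Choose $\kappa$ in (F2) so that $\|U\|^2=\lambda D(U)$, and call this number $E$. Since $U$ is extremal in both inequalities of (F2),
$$\lambda D(z)\le E^{1-p}\|z\|^{2p}\qquad(z\in X). \tag{8}$$
Put $b_*=\big(\frac12-\frac1{2p}\big)E$.

**Lemma 5.** *Suppose $\lambda_n\to\lambda$, $J_{\lambda_n}(v_n)\le C$ and $J'_{\lambda_n}(v_n)\to0$.*

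*(a) A subsequence of $(v_n)$ converges weakly to a critical point $v$ of $J_\lambda$.*

*(b) If $\lambda_n=\lambda$ and $J_\lambda(v_n)\to b$, then either $J_\lambda(v)=b$ or $J_\lambda(v)\le b-b_*$.*

*Proof.* (a) For any $v\in X$, $u=u_0+v$ and $\theta\ge2$,
$$\begin{aligned}J_\lambda(v)-\tfrac1\theta J_\lambda'(v)v={}&\big(\tfrac12-\tfrac1\theta\big)\|v\|^2+\int_\Omega\big(G(v)-\tfrac1\theta g(v)v\big)\\&+\lambda\big(\tfrac1\theta-\tfrac1{2p}\big)D(u)-\tfrac\lambda\theta\int_\Omega f(u)u_0 .\end{aligned} \tag{9}$$
The first integrand is nonnegative. For $\delta>0$ we have $u_+^{p-1}u_0\le\delta u_+^p+C_\delta$, and so
$$\int_\Omega f(u)u_0\le\delta D(u)+C_\delta\int_\Omega u_+^p\le\delta D(u)+C_\delta D(u)^{1/2}.$$
Thus, for $\theta=p+1\in(2,2p)$, the second line of (9) is at least $-C\lambda$. Applying this to $(\lambda_n,v_n)$ gives $\|v_n\|^2\le C(1+\|v_n\|)$.

Along a subsequence, $v_n\rightharpoonup v$ in $X$ and $v_n\to v$ a.e. By (3) and $0\le g\le u_0^{-q}$, we can pass to the limit in $J'_{\lambda_n}(v_n)\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Hence $J_\lambda'(v)=0$.

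(b) Put $u_n=u_0+v_n$, $u=u_0+v$ and $z_n=v_n-v$. By Proposition 3, $u$ is bounded, so
$$\big|(u_n)_+^p-(z_n)_+^p-u^p\big|\le C(1+|z_n|^{p-1}).$$
The left side tends to $0$ a.e. and is bounded in $L^{2^*/(p-1)}(\Omega)$. It therefore tends to $0$ in $L^{2^*/p}$. Also $(z_n)_+^p\rightharpoonup0$ in $L^{2^*/p}$. This gives the Brezis–Lieb splitting
$$D(u_n)=D(u)+D(z_n)+o(1).$$
Pass to a subsequence with $\lambda D(z_n)\to\ell$. By (3),
$$\lambda\int\big(f(u_n)-f(u)\big)z_n=\lambda D(u_n)-\lambda\int f(u_n)u+o(1)\to\ell .$$
Since $(J_\lambda'(v_n)-J_\lambda'(v))z_n\to0$ and $g$ is nondecreasing, we get $\limsup\|z_n\|^2\le\ell$.

If $\ell=0$, then $v_n\to v$ and $J_\lambda(v)=b$. Otherwise (8) gives $\ell\le E^{1-p}\ell^p$, that is, $\ell\ge E$. Then (9) with $\theta=2$, Fatou's lemma and (3) give
$$b\ge J_\lambda(v)+\big(\tfrac12-\tfrac1{2p}\big)\ell\ge J_\lambda(v)+b_*. \qquad∎$$

**Lemma 6.** *For every critical point $v$ of $J_\lambda$ there are $z\in X$ and $T>0$ such that*
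$$J_\lambda(v+Tz)<J_\lambda(v),\qquad\max_{0\le t\le T}J_\lambda(v+tz)<J_\lambda(v)+b_*.$$

*Proof.* We may assume that $\overline{B_r}=\overline{B_r(0)}\subset\Omega$. By Proposition 3, $v\ge0$, and $u=u_0+v$ satisfies $c\le u\le C$ on $B_r$. On $[0,\infty)$ the function
$$\eta(t)=E\Big(\frac{t^2}2-\frac{t^{2p}}{2p}\Big)$$
attains its maximum $b_*$ only at $t=1$. Fix $T>1$ with $\eta(T)<0$. Put
$$U_\varepsilon(x)=\varepsilon^{-a}U(x/\varepsilon)\le\kappa\varepsilon^a|x|^{-2a},\qquad z=(U_\varepsilon-\kappa\varepsilon^ar^{-2a})_+ .$$
Then $z\in X$ vanishes outside $B_r$, and $\|z\|^2\le\|U_\varepsilon\|^2=E$. Also $\lambda D(U_\varepsilon)=E$. Since $f(U)=cU^{2^*-1}$ is integrable, convexity and scaling give
$$D(U_\varepsilon)-D(z)\le2\mathcal B(U_\varepsilon^p,U_\varepsilon^p-z^p)\le2p\int f(U_\varepsilon)(U_\varepsilon-z)\le C\varepsilon^a\int f(U_\varepsilon)\le C\varepsilon^{2a}. \tag{10}$$
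The following estimates are uniform in $t\in[0,T]$ as $\varepsilon\to0$.

*The singular term.* The function $|x|^{-2a}$ is integrable on $B_r$, and $z\to0$ a.e. By dominated convergence,
$$\int_\Omega\big(G(v+tz)-G(v)-tg(v)z\big)\le C\varepsilon^a\int_{B_r}|x|^{-2a}\big(u^{-q}-(u+Tz)^{-q}\big)=o(\varepsilon^a). \tag{11}$$

*The Choquard term.* Let $W=(u+tz)^p-u^p$. By convexity $W\ge ptu^{p-1}z$, so
$$D(u+tz)=D(u)+2\mathcal B(u^p,W)+\mathcal B(W,W)\ge D(u)+2pt\int f(u)z+\mathcal B(W,W). \tag{12}$$
We have $W\ge(tz)^p$ everywhere. If $t\ge\frac12$ and $\varepsilon$ is small, then on $B_\varepsilon$ we have $tz\ge c\varepsilon^{-a}$ and, by convexity again,
$$W\ge(tz)^p+pu(tz)^{p-1}-u^p\ge(tz)^p+c\varepsilon^{-a(p-1)}.$$
Since $\mathcal B(1_{B_\varepsilon},1_{B_\varepsilon})=c\varepsilon^{2N-\mu}=c\varepsilon^{2ap}$, the resulting cross term is at least $c\varepsilon^{-ap-a(p-1)+2ap}=c\varepsilon^a$. Hence
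$$\mathcal B(W,W)\ge t^{2p}D(z)+c\varepsilon^a1_{\{t\ge1/2\}}. \tag{13}$$

Combine (10)–(13). The terms linear in $t$ add up to $tJ'_\lambda(v)z=0$, and so
$$J_\lambda(v+tz)-J_\lambda(v)\le\eta(t)-c\varepsilon^a1_{\{t\ge1/2\}}+o(\varepsilon^a).$$
For small $\varepsilon$, the right side is less than $b_*$ on $[0,T]$ and negative at $T$. ∎

## 6. Proof of parts 1–3 of the Theorem

By Proposition 3 it suffices to count critical points. Let
$$\Lambda=\sup\{\lambda>0:\ J_\lambda\text{ has a critical point}\}.$$

**$\Lambda$ is positive.** Choose $\lambda'>0$ with $\lambda'f(u_0+e)\le1$. Since $Le=1$ and $g\ge0$, Lemma 4 applies with $\psi=e$. It gives a critical point for every $\lambda\in(0,\lambda')$.

**$\Lambda$ is finite.** Fix $0\le\varphi\in C_c^\infty(\Omega)$ with $\varphi\ne0$. Any weak solution satisfies $u\ge u_0$ and $K*u^p\ge c|u|_1^p$ in $\Omega$. Therefore
$$c\lambda|u|_1^p\int u_0^{p-1}\varphi\le\lambda\int f(u)\varphi\le\int uL\varphi\le|L\varphi|_\infty|u|_1 .$$
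Thus $\lambda\le C|u|_1^{1-p}\le C|u_0|_1^{1-p}$, with $C$ independent of $u$ and $\lambda$. So $\Lambda<\infty$, and part 3 holds by the definition of $\Lambda$.

**The first solution.** Let $0<\lambda<\Lambda$. Choose $\lambda'>\lambda$ such that $J_{\lambda'}$ has a critical point $\psi$. By Proposition 3, $\psi$ is nonnegative and bounded. Lemma 4 gives a critical point $v_\lambda$ with
$$m:=J_\lambda(v_\lambda)=\min_{v\le\psi}J_\lambda(v)\le0 .$$

**The second solution.** The open set $\mathcal N=\{v\in X:|(v-\psi)_+|_{2^*}<\rho\}$ contains $v_\lambda$. By (6) and Sobolev's inequality,
$$J_\lambda\ge m\ \text{ on }\mathcal N,\qquad J_\lambda\ge m+c\rho^2\ \text{ on }\partial\mathcal N .$$
Apply Lemma 6 to $v_\lambda$. The point $v_\lambda+Tz$ has energy below $m$, so it lies outside $\mathcal N$. By (F5) there is a Palais–Smale sequence at a level $b$ with
$$m<b<m+b_* .$$
Lemma 5 gives a critical point $v$ with either $J_\lambda(v)=b>m$ or $J_\lambda(v)\le b-b_*<m$. In both cases $v\ne v_\lambda$. This proves part 1.

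**The extremal parameter.** Let $\lambda_n\uparrow\Lambda$ with $\lambda_n<\Lambda$. The critical points $v_{\lambda_n}$ satisfy $J_{\lambda_n}(v_{\lambda_n})\le0$, so Lemma 5(a) gives a critical point of $J_\Lambda$. This proves part 2. ∎

## References

[ABC] A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, *J. Funct. Anal.* 122 (1994).

[AGS] Adimurthi, J. Giacomoni, S. Santra, Positive solutions to a fractional equation with singular nonlinearity, *J. Differential Equations* 265 (2018); arXiv:1706.01965.

[AnGS] G. C. Anthal, J. Giacomoni, K. Sreenadh, Mixed local and nonlocal semilinear elliptic equation with strongly singular and critical Choquard nonlinearity, arXiv:2303.00463.

[AT] S. Alama, G. Tarantello, On semilinear elliptic equations with indefinite nonlinearities, *Calc. Var. Partial Differential Equations* 1 (1993).

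[BN] H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983).

[CC] A. Córdoba, D. Córdoba, A pointwise estimate for fractionary derivatives with applications to partial differential equations, *Proc. Natl. Acad. Sci. USA* 100 (2003).

[CD] A. Canino, M. Degiovanni, A variational approach to a class of singular semilinear elliptic equations, *J. Convex Anal.* 11 (2004).

[CT] A. Cotsiolis, N. K. Tavoularis, Best constants for Sobolev inequalities for higher order fractional derivatives, *J. Math. Anal. Appl.* 295 (2004).

[FSV] A. Fiscella, R. Servadei, E. Valdinoci, Density properties for fractional Sobolev spaces, *Ann. Acad. Sci. Fenn. Math.* 40 (2015).

[GGS] J. Giacomoni, D. Goel, K. Sreenadh, Singular doubly nonlocal elliptic problems with Choquard type critical growth nonlinearities, *J. Geom. Anal.* 31 (2021); arXiv:2002.02937.

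[GGS2] J. Giacomoni, D. Goel, K. Sreenadh, Regularity results on a class of doubly nonlocal problems, arXiv:1909.10648.

[GMS] J. Giacomoni, T. Mukherjee, K. Sreenadh, Positive solutions of fractional elliptic equation with critical and singular nonlinearity, *Adv. Nonlinear Anal.* 6 (2017).

[H] Y. Haitao, Multiplicity and asymptotic behavior of positive solutions for a singular semilinear elliptic problem, *J. Differential Equations* 189 (2003).

[HSS] N. Hirano, C. Saccon, N. Shioji, Brezis–Nirenberg type theorems and multiplicity of positive solutions for a singular elliptic problem, *J. Differential Equations* 245 (2008).

[L] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).

[MGG] A. Mishra, S. Goyal, D. Goel, A critical Choquard problem for a quasilinear Schrödinger operator with singular discontinuous nonlinearity, arXiv:2611.20005.

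[MS] T. Mukherjee, K. Sreenadh, Fractional Choquard equation with critical nonlinearities, arXiv:1605.06805.

[RS] X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, *J. Math. Pures Appl.* 101 (2014); arXiv:1207.5985.

[T] G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992).
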